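\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\ff}{\bm{f}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{\textbf{\Large Prime $\mQ$-Fano Threefolds in the Key Variety $\Pi_{\mA}^{14}$:\\ A Short Proof of Takagi's Theorem}}
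\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takagi obtained prime $\mQ$-Fano threefolds of codimension four in the classes No.~308, 501, 512, 550, 577, 872, 878 and 1766 of the graded ring database from an affine variety $\Pi_{\mA}^{14}$. He also described their projections and their anti-canonical $K3$ surfaces. We give a short proof of the whole theorem, with no computer calculation. The properties of $\Pi_{\mA}^{14}$ that we need are read off from one fiber of a map to $\mA^9$. One Bertini argument gives quasi-smoothness for seven of the classes, a Lefschetz lemma gives primality for all eight, and one degree count gives the projections from the points of highest index.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The ground field is $\mC$. A \emph{$\mQ$-Fano threefold} is a projective threefold $X$ with terminal singularities and $-K_X$ ample. It is \emph{prime} if every Weil divisor is numerically an integral multiple of $K_X$. We write ${\rm ac}_X$ for the codimension of the embedding given by minimal generators of the anti-canonical ring. The \emph{numerical data} of $X$ are its Fano index, its genus $h^0(-K_X)-2$, its basket and its Hilbert numerator. The candidates for these data are numbered in \cite{GRDB}.

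In \cite{T1}, Takagi realized eight candidates with ${\rm ac}_X=4$ as weighted complete intersections in one key variety. The purpose of this paper is to prove his theorem more simply. We take from \cite{T1} the definitions and the statement, but none of its intermediate results.

\subsection{Affine key varieties $\Pi_{\mA}^{15}$ and $\Pi_{\mA}^{14}$}\label{sub:key}

Let $\mA^{19}$ have the coordinates
\[
p_1,p_2,p_3,p_4,u,v,\quad s_1,s_2,s_3,\quad t_1,t_2,\quad L_{123},L_{124},L_{125},L_{126},L_{135},L_{136},L_{245},L_{246}.
\]
We regard pairs as column vectors and write $[\bm m,\bm n]=m_1n_2-m_2n_1$. Put
\begin{gather*}
\bp_0=(u,v),\quad \bp_1=(p_1,p_3),\quad \bp_2=(p_2,p_4),\quad \ba=(-L_{124},L_{123}),\quad \bb=(-L_{126},L_{125}),\\
\Delta=[\bp_1,\bp_2],\quad a_i=[\bp_i,\ba],\quad b_i=[\bp_i,\bb],\quad s_4=t_2s_1-t_1s_2,\quad s_5=t_2s_2-t_1s_3,\\
K(\bm m)=m_1\begin{pmatrix}L_{136}&L_{245}\\-L_{135}&-L_{136}\end{pmatrix}+m_2\begin{pmatrix}L_{245}&L_{246}\\-L_{136}&-L_{245}\end{pmatrix},\quad K_i=K(\bp_i),\quad h_{ij}=-\tfrac12\operatorname{tr}K_iK_j .
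\end{gather*}
The trilinear form $C(\bm l,\bm m,\bm n)=[K(\bm l)\bm m,\bm n]$ is symmetric.

\begin{defn}\label{def:Pi}
The scheme $\Pi_{\mA}^{15}\subset\mA^{19}$ is defined by $F_1,\dots,F_9$, where $\ff_i=(F_{2i-1},F_{2i})$ and
\begin{align*}
\ff_1={}&s_1\bp_0-s_2\bp_1-s_3\bp_2+\Delta\bb-(K_1\bp_1+t_1K_2\bp_2+K_2\bp_0),\\
\ff_2={}&s_2\bp_0-s_3\bp_1-s_4\bp_2+\Delta\ba-(t_2K_2\bp_2+K_1\bp_0),\\
\ff_3={}&s_3\bp_0-s_4\bp_1-s_5\bp_2+(a_1-b_0)\bp_1+(a_0+t_1a_2-t_2b_2)\bp_2\\
&-(K_0\bp_0+t_1K_2\bp_0-t_2K_2\bp_1),\\
F_7={}&s_1s_3-s_2^2+s_1a_2-s_2b_2+C(\ba,\bp_2,\bp_2)-C(\bb,\bp_1,\bp_2)-h_{11}+2h_{02}+t_1h_{22},\\
F_8={}&s_2s_3-s_1s_4+s_1a_1-s_2b_1+C(\ba,\bp_1,\bp_2)-C(\bb,\bp_1,\bp_1)+2h_{01}+2t_1h_{12}-t_2h_{22},\\
F_9={}&s_3^2-s_2s_4+s_1a_0-s_2b_0-\Delta[\ba,\bb]-C(\ba,\bp_1,\bp_1)-C(t_1\ba-t_2\bb,\bp_2,\bp_2)+h_{00}+2t_2h_{12}.
\end{align*}
Its slice $L_{246}=1$ is $\Pi_{\mA}^{14}\subset\mA^{18}$.
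\end{defn}

These are the nine polynomials of \cite[Def.~1.1]{T1}, term by term, in vector notation.

Adjoin an element $w$ with $w^3+t_1w=t_2$. This gives an algebra $\mathsf E$ with basis $1,w,w^2$ over the polynomial ring. In $\mathsf E$ we set
\[
w'=w^2+t_1,\quad \bx=(x,y)=\bp_0-w\bp_1-w^2\bp_2,\quad S=s_1w'+s_2w+s_3,\quad \zeta=[\bx,w\ba+w'\bb].
\]
Let $\bx_i=(x_i,y_i)$ and $S_i$ be the values of $\bx$ and $S$ at the roots $w_1,w_2,w_3$ of the cubic. Define
\begin{equation}\label{eq:G}
G=C(\bx_1,\bx_2,\bx_3)+\det(x,y,\zeta),
\end{equation}
the determinant being taken in the basis $1,w,w^2$. This polynomial does not involve $s_1,s_2,s_3$. For $L_{246}=1$ it is a monic cubic in $v$.

\begin{rem}
The polynomial printed as $G$ in \cite{T1} has $3L_{136},3L_{245}$ where \eqref{eq:G} has $L_{136},L_{245}$, so the two hypersurfaces differ by a rescaling of two coordinates. Lemma~\ref{lem:id} shows that \eqref{eq:G} is the normalization that matches $F_1,\dots,F_9$. It is also the one used in \cite{T3}.
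\end{rem}

\subsection{Main Theorem}

The $F_i$ are homogeneous for the following weights, with $\wt(L_{246})=0$. In every class,
\[
\wt(t_1,t_2)=(2,3),\qquad \wt(s_1,s_2,s_3)=(d+1,d+2,d+3).
\]
For No.~308, 501, 512, 550, 872 take $d=7,7,6,5,4$ and
\[
\wt(p_2,p_1,u;\,p_4,p_3,v)=(d-3,d-2,d-1;\,d-1,d,d+1),\quad \wt(L_{123},\dots,L_{245})=(6,4,5,3,6,4,2).
\]
For No.~577, 878, 1766 take $d=4,3,2$ and
\[
\wt(p_2,p_1,u;\,p_4,p_3,v)=(d-1,d,d+1;\,d,d+1,d+2),\quad \wt(L_{123},\dots,L_{245})=(4,3,3,2,3,2,1).
\]
Here the $L$'s are ordered as in Subsection~\ref{sub:key}. Let $\Pi_{\mP}^{13}$ be the resulting projectivization of $\Pi_{\mA}^{14}$. Let $\Pi_{\mP}^{14}$ be that of $\Pi_{\mA}^{14}\times\mA^1$, where the new coordinate has weight one. In Table~\ref{tab:X}, the second and third columns are the data of \cite{GRDB} as listed in \cite{T1}, the genus is always $-1$, and $(k)^m$ stands for $m$ hypersurfaces of weight $k$.

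\begin{table}[ht]
\caption{The eight classes}\label{tab:X}
\centering\footnotesize\renewcommand{\arraystretch}{1.5}\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|}\hline
No.&$\mP_X$&Basket&$X$\\\hline\hline
308&$\mP(1,5,6^2,7,8,9,10)$&$\frac12(1,1,1),\frac13(1,1,2),\frac15(1,2,3),2\times\frac16(1,1,5)$&$\Pi_{\mP}^{14}\cap(2)^2(3)^2(4)^3(5)(6)^2(8)$\\\hline
501&$\mP(1,3,6,7,8^2,9,10)$&$\frac12(1,1,1),4\times\frac13(1,1,2),\frac18(1,1,7)$&$\Pi_{\mP}^{14}\cap(2)^2(3)(4)^3(5)^2(6)^3$\\\hline
512&$\mP(1,3,5,6,7^2,8,9)$&$3\times\frac13(1,1,2),\frac15(1,2,3),\frac17(1,1,6)$&$\Pi_{\mP}^{14}\cap(2)^2(3)^2(4)^3(5)^2(6)^2$\\\hline
550&$\mP(1,3,4,5,6^2,7,8)$&$\frac12(1,1,1),3\times\frac13(1,1,2),\frac14(1,1,3),\frac16(1,1,5)$&$\Pi_{\mP}^{14}\cap(2)^3(3)^2(4)^3(5)(6)^2$\\\hline
872&$\mP(1,3^2,4,5^2,6,7)$&$5\times\frac13(1,1,2),\frac15(1,1,4)$&$\Pi_{\mP}^{13}\cap(2)^3(3)^2(4)^2(5)(6)^2$\\\hline
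577&$\mP(1,3,4,5^2,6^2,7)$&$\frac12(1,1,1),3\times\frac13(1,1,2),2\times\frac15(1,1,4)$&$\Pi_{\mP}^{13}\cap(2)^3(3)^4(4)^2(5)$\\\hline
878&$\mP(1,3^2,4^2,5^2,6)$&$4\times\frac13(1,1,2),2\times\frac14(1,1,3)$&$\Pi_{\mP}^{13}\cap(2)^4(3)^4(4)^2$\\\hline
1766&$\mP(1,2,3^3,4^2,5)$&$2\times\frac12(1,1,1),5\times\frac13(1,1,2)$&$\Pi_{\mP}^{13}\cap(1)(2)^4(3)^4(4)$\\\hline
\end{tabular}
\end{table}

\begin{thm}[{Takagi \cite[Thm.~1.2]{T1}}]\label{thm:main}
Let $X$ be a general weighted complete intersection as in one of the rows of Table~\ref{tab:X}.

\smallskip\noindent{\rm(1)\,(1-1)} $X$ is a quasi-smooth prime $\mQ$-Fano threefold with ${\rm ac}_X=4$, and it has the numerical data of that row.

\smallskip\noindent{\rm(1-2)} For No.~$501$ and $512$, the only point of $X\cap\mP(s_1,s_2,s_3)$ is the $s_1$-point, and it is the unique singular point of highest index. Forgetting $s_1,s_2,s_3$ projects $\Pi_{\mP}^{14}$ to the cone over $\{G=0\}|_{L_{246}=1}$, and this projection restricts to a birational projection of $X$.

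\smallskip\noindent{\rm(1-3)} For No.~$550$, $872$, $577$, $878$, $1766$, each singular point of highest index is the center of a birational projection of $X$ to a hypersurface of weight $18$, $15$, $18$, $15$, $12$ respectively.

\smallskip\noindent{\rm(2)} The unique member $T$ of $|-K_X|$ is a quasi-smooth $K3$ surface whose singularities are Du Val of type $A$. It is singular exactly where $X$ is. At a $\frac1\alpha(\beta,-\beta,1)$-point of $X$ it has a $\frac1\alpha(\beta,-\beta)$-point.
\end{thm}

The key variety grew out of Taylor's thesis \cite{Tay}, where all the classes but No.~308 were suggested. The proof in \cite{T1} uses the theory of unprojection, a description of the singular locus of $\Pi_{\mA}^{15}$, and a free resolution found by computer. It then makes three separate computations for each class, concerning quasi-smoothness, the basket, and the irreducibility of a boundary divisor. The later treatment of (1-1) and (2) in \cite{T2} keeps these three checks and carries them out with \emph{Magma} and \emph{Mathematica}. The proof below needs neither unprojection, nor a resolution, nor a boundary divisor, and its Jacobian computations can be done at sight.

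Several ingredients are not new. The reduction from $X$ to $T$, the chart $\Delta\ne0$ and the idea of splitting the cubic are in \cite{T1}. Takagi has also described $\Pi_{\mA}^{14}$ by a Jordan algebra of a cubic form (see the introduction of \cite{T3}). Sections not involving $s_1,s_2,s_3$, and the weighted blow-up of the $s_1$-point, appear in \cite{T3}. The degree count on such a blow-up is in the style of \cite{CPR}. Lemma~\ref{lem:Lef} is a graded form of Grothendieck's Lefschetz argument \cite[Exp.~XI]{SGA2}; compare \cite{Ko}.

\subsection{Structure of the paper}

Section~\ref{sec:pre} derives two charts from three identities. In Section~\ref{sec:Gor} we show that the coordinate ring $R$ of $\Pi_{\mA}^{14}$ is Gorenstein and free of rank six over a polynomial ring. In Section~\ref{sec:UFD} we show that $R$ is factorial, and that every quasi-smooth threefold section inherits this property. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

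\section{Preliminary results}\label{sec:pre}

Put $\bm F=w'\ff_1+w\ff_2+\ff_3\in\mathsf E^2$, so that $\bm F=0$ means $F_1=\dots=F_6=0$. Write $\zeta=\zeta_0+\zeta_1w+\zeta_2w^2$. Then $\zeta_1=a_0+t_1a_2-t_2b_2$ and $\zeta_2=b_0-a_1$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:F}
\bm F(w_i)=S_i\bx_i-K(\bx_j)\bx_k+\Delta(w_i\ba+w_i'\bb)+\zeta_1\bp_2-\zeta_2\bp_1 .
\end{equation}
For the first term, use $wS=s_2w'+s_3w+s_4$ and $w^2S=s_3w'+s_4w+s_5$. For the second, use $w_j+w_k=-w_i$, $w_jw_k=w_i'$ and $ww'=t_2$.

\begin{lem}\label{lem:id}
The following identities hold:
\begin{align}
[\bx,\bm F]&=G,\label{eq:i1}\\
F_7\bp_1-F_8\bp_2&=(s_2-K_1)\ff_1-(s_1-K_2)\ff_2,\label{eq:i2}\\
F_7\bp_0-F_9\bp_2&=s_3\ff_1-(s_2+K_1)\ff_2+K_2\ff_3+[\bp_2,\ff_1]\ba-[\bp_2,\ff_2]\bb.\label{eq:i3}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:F},
\[
[\bx,\bm F]-C(\bx_1,\bx_2,\bx_3)=\Delta\zeta+[\bx,\zeta_1\bp_2-\zeta_2\bp_1]=\Delta\zeta_0+\zeta_1[\bp_0,\bp_2]-\zeta_2[\bp_0,\bp_1]=\det(x,y,\zeta).
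\]

For the other two identities, sort the terms by their degrees in $s$, in $K$ and in $(\ba,\bb)$. The terms of types $s^2$ and $sK$ agree because $K_i\bp_j=K_j\bp_i$. The $K_i$ are traceless, so $K_iK_j+K_jK_i=-2h_{ij}$. Applying these two rules alternately gives
\[
K_iK_j\bp_k=h_{jk}\bp_i-h_{ik}\bp_j-h_{ij}\bp_k,
\]
and this matches the terms of type $K^2$.

For the terms containing $\ba$ or $\bb$ we use the relation $[\bm l,\bm m]\bm n+[\bm m,\bm n]\bm l+[\bm n,\bm l]\bm m=0$. With $C_{ijk}=C(\bp_i,\bp_j,\bp_k)$, it gives
\begin{equation}\label{eq:Pl}
\Delta\bm n=[\bm n,\bp_2]\bp_1-[\bm n,\bp_1]\bp_2,\qquad [\bp_k,\bm n]K_i\bp_j+C_{ijk}\bm n=C(\bm n,\bp_i,\bp_j)\bp_k .
\end{equation}
On the right of \eqref{eq:i2} these terms are $\Delta(s_2\bb-s_1\ba+K_2\ba-K_1\bb)$, and the first formula of \eqref{eq:Pl} turns them into those on the left. On both sides of \eqref{eq:i3}, the terms without $K$ equal $[\bp_2,\bp_0](s_1\ba-s_2\bb)+\Delta[\ba,\bb]\bp_2$. The terms with $K$ on the right are
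\begin{multline*}
-\Delta K_1\ba+(a_1K_2\bp_1+C_{112}\ba)+(a_0K_2\bp_2+C_{022}\ba)+t_1(a_2K_2\bp_2+C_{222}\ba)\\
-(b_0K_2\bp_1+C_{012}\bb)-t_2(b_2K_2\bp_2+C_{222}\bb),
\end{multline*}
and \eqref{eq:Pl} turns them into those on the left.
\end{proof}

Let $\Omega$ be the open set where $\bx_1,\bx_2,\bx_3$ are all nonzero.

\begin{prop}\label{prop:chart}
$(1)$ Forgetting $\ba,\bb$ identifies $\Pi_{\mA}^{14}\cap\{\Delta\ne0\}$ with the open set $\{\Delta\neq0\}$ of $\mA^{14}$.

$(2)$ Forgetting $s_1,s_2,s_3$ identifies $\Pi_{\mA}^{14}\cap\Omega$ with the hypersurface $\{G=0\}\cap\Omega$.
\end{prop}

\begin{proof}
(1) The equations $\ff_1=\ff_2=0$ determine $\bb$ and $\ba$. Modulo them, the coefficients of $w$ and $w^2$ in \eqref{eq:i1} give $[\bp_1,\ff_3]=[\bp_2,\ff_3]=0$. As $\bp_1,\bp_2$ is a basis, $\ff_3=0$. Then \eqref{eq:i2} and \eqref{eq:i3} give $F_7=F_8=F_9=0$.

(2) Locally on $\Omega$ there is a constant vector $\bm n$ such that $[\bx,\bm n]$ is a unit of $\mathsf E$. By \eqref{eq:i1}, $\bm F=0$ is then equivalent to $[\bm F,\bm n]=G=0$. By \eqref{eq:F}, the equation $[\bm F,\bm n]=0$ determines $S$. By \eqref{eq:i2} and \eqref{eq:i3}, $\Delta^2$ annihilates $F_7,F_8,F_9$ modulo $\bm F$. Finally, $\Delta$ is not a zero divisor modulo $G$, since $G$ is monic in $v$ and $\Delta$ does not involve $v$.
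\end{proof}

\section{Gorensteinness of the affine coordinate ring of $\Pi_{\mA}^{14}$}\label{sec:Gor}

We grade $R$ by any of the weights above. Let $Z\subset\Pi_{\mA}^{14}$ be the locus where $t_1,t_2$ and the seven coordinates $L_{123},\dots,L_{245}$ vanish. On it the equations become
\begin{equation}\label{eq:Z}
\begin{aligned}
F_1&=us_1-p_1s_2-p_2s_3-p_3^2-p_4v,& F_2&=vs_1-p_3s_2-p_4s_3,& F_7&=s_1s_3-s_2^2,\\
F_3&=us_2-p_1s_3-p_3v,& F_4&=vs_2-p_3s_3,& F_8&=s_2s_3,\\
F_5&=us_3-v^2,& F_6&=vs_3,& F_9&=s_3^2.
\end{aligned}
\end{equation}
As a set, $Z=\{v=s_2=s_3=0,\ us_1=p_3^2\}$, which is irreducible of dimension five. Every component of a closed cone $Y\subset\Pi_{\mA}^{14}$ passes through the origin, so
\begin{equation}\label{eq:dim}
\dim Y\le 9+\dim(Y\cap Z).
\end{equation}

\begin{lem}\label{lem:Jac}
At each point of $Z$ outside the $p_2$-axis, the Jacobian matrix of $F_1,\dots,F_9$ has a nonzero $4\times4$ minor which uses none of the columns $p_1,\dots,p_4$.
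\end{lem}

\begin{proof}
The following minors are triangular up to reordering.
\[
\begin{array}{l|l|l|l}
\text{points of }Z&\text{rows}&\text{columns}&\text{minor}\\\hline
u\ne0&F_1,F_3,F_5,F_6&s_1,s_2,s_3,L_{135}&u^5\\
u=p_3=0,\ s_1\ne0&F_1,F_2,F_7,F_8&u,v,s_3,t_2&-s_1^5\\
u=p_3=s_1=0,\ p_1\ne0&F_1,F_3,F_2,F_5&s_2,s_3,L_{135},L_{123}&p_1^6\\
u=p_3=s_1=p_1=0,\ p_4\ne0&F_1,F_2,F_3,F_7&v,s_3,t_2,L_{123}&-p_4^6
\end{array}
\]
\end{proof}

\begin{prop}\label{prop:Gor}
Let $R_0$ be the polynomial ring in the fourteen coordinates other than $p_3,v,s_2,s_3$. Then $R$ is a free $R_0$-module with basis $1,p_3,v,s_2,s_3,p_3s_3$. It is a Gorenstein ring of dimension $14$.
\end{prop}

\begin{proof}
By \eqref{eq:Z}, the fiber of $R$ over the origin of $\operatorname{Spec}R_0$ is
\[
\mC[p_3,v,s_2,s_3]/(p_3^2,\ v^2,\ s_2^2,\ s_3^2,\ p_3v,\ p_3s_2,\ vs_3,\ s_2s_3,\ vs_2-p_3s_3).
\]
This is a Gorenstein Artin ring with the stated basis. By Nakayama's lemma the six elements generate $R$. It is enough to show that $R$ has rank six. Then $R$ is free, and it is Gorenstein because this fiber is.

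By Proposition~\ref{prop:chart}~(1), $\Pi_{\mA}^{14}$ has a component of dimension $14$. It contains the set $Z$ by \eqref{eq:dim}. By Lemma~\ref{lem:Jac}, $\Pi_{\mA}^{14}$ is therefore smooth of dimension $14$ along $Z\cap\{u\neq0\}$. So the finite map to $\operatorname{Spec}R_0$ is flat there. Take the point of $\operatorname{Spec}R_0$ with $u=s_1=1$ and all other coordinates zero. Over it, \eqref{eq:Z} reduces to
\[
s_2=p_3v,\qquad s_3=v^2,\qquad p_3^2=1,\qquad v^3=0.
\]
This fiber has length six, so the rank is six.
\end{proof}

\begin{cor}\label{cor:sing}
The singular loci of $\Pi_{\mA}^{14}$ and of its divisor $\{\Delta=0\}$ have dimension at most $10$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:Jac}, at a point of $Z$ outside the $p_2$-axis, $\Pi_{\mA}^{14}$ is smooth and $p_1,\dots,p_4$ are part of a local coordinate system. Hence $\{p_1p_4=p_2p_3\}$ is smooth there unless $p_1=\dots=p_4=0$, which forces $us_1=0$. So both singular loci meet $Z$ within three lines. Now apply \eqref{eq:dim}.
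\end{proof}

\section{Factoriality of the affine coordinate rings}\label{sec:UFD}

\begin{prop}\label{prop:UFD}
The ring $R$ is a UFD.
\end{prop}

\begin{proof}
Since $\Delta$ does not vanish identically on $Z$, its zero locus has dimension $13$ by \eqref{eq:dim}. Thus $R$ and $R/(\Delta)$ are Cohen--Macaulay. They are normal by Corollary~\ref{cor:sing} and Serre's criterion. Their spectra are cones, hence connected, so both are domains. Therefore $\Delta$ is a prime element. By Proposition~\ref{prop:chart}~(1), $R[\Delta^{-1}]$ is a UFD. By Nagata's criterion, so is $R$.
\end{proof}

\begin{lem}\label{lem:Lef}
Let $A$ be a Cohen--Macaulay UFD which is generated over $\mC$ by finitely many homogeneous elements of positive weight. Let $g\ne0$ be homogeneous of positive weight. If $\bar A=A/(g)$ is regular in codimension three, then $\bar A$ is a UFD.
\end{lem}

\begin{proof}
As above, $\bar A$ is a normal domain. Let $V\subset\operatorname{Spec}\bar A$ be its regular locus. Divisor classes of a graded normal domain are represented by homogeneous divisors \cite[\S10]{Fo}. So we must show that every $\mC^*$-equivariant line bundle $\sL$ on $V$ is trivial as a line bundle.

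The complement of $V$ has codimension at least four, and this has two standard consequences. First, $H^2(V,\sO_V)=0$, because $\bar A$ has depth at least four along the complement. Second, $H^0(V,\sL)$ and $H^1(V,\sL)$ are finite $\bar A$-modules. This is Grothendieck's finiteness theorem \cite[Exp.~VIII, \S2]{SGA2}, which gives this finiteness for any vector bundle on a smooth open subset of an affine variety whose complement has codimension at least three.

Let $V_m\subset\operatorname{Spec}A/(g^m)$ be the open subscheme with the same points as $V$. The obstruction to lifting homogeneous transition functions from $V_m$ to a cocycle on $V_{m+1}$ lies in $H^2(V,\sO_V)$. Hence $\sL=\sL_1$ lifts to compatible equivariant line bundles $\sL_m$ on $V_m$. There are exact sequences
\[
0\to\sL_{m-1}\xrightarrow{\,g\,}\sL_m\to\sL\to0 .
\]
For $i=0,1$, they show that the graded pieces of $H^i(\sL_m)$ are finite-dimensional and vanish below a weight independent of $m$. Put $N^i=\bigoplus_k\varprojlim_m H^i(\sL_m)_k$. Inverse limits of finite-dimensional vector spaces preserve exactness. So we obtain an exact sequence of $A$-modules
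\[
0\to N^0\xrightarrow{\,g\,}N^0\to H^0(V,\sL)\to N^1\xrightarrow{\,g\,}N^1\to H^1(V,\sL).
\]
Both $N^i/gN^i$ are finite, so both $N^i$ are finite by the graded Nakayama lemma.

The module $H^1(V,\sL)$ is supported outside $V$. Hence $N^1/gN^1$, and so $N^1$, vanishes at each point of $V$. It follows that $N^0/gN^0$ restricts to $\sL$ on $V$. Since $g$ is not a zero divisor on $N^0$, the module $N^0$ is free of rank one at each point of $V$. Its double dual is reflexive of rank one over the UFD $A$, and so is free. Thus $\sL$ is trivial.
\end{proof}

\begin{cor}\label{cor:Lef}
Let $A$ be as in Lemma~\ref{lem:Lef}, and let $g_1,\dots,g_n$ be a homogeneous regular sequence. If $A/(g_1,\dots,g_n)$ has dimension four and is regular outside the origin, then it is a UFD.
\end{cor}

\begin{proof}
The singular locus of $A/(g_1,\dots,g_i)$ is a cone which meets $\{g_{i+1}=\dots=g_n=0\}$ at most in the origin. So its dimension is at most $n-i$, and its codimension is at least four. Apply Lemma~\ref{lem:Lef} repeatedly.
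\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{General strategy}\label{sub:strategy}

Fix a class. Let $\Pi_{\mA}$ be the affine cone of its key variety, and write $\dim\Pi_{\mA}=n+4$. Consider tuples $g=(g_0,g_1,\dots,g_n)$ of forms with independent linear parts, where $g_0$ has weight one and the others have the weights in Table~\ref{tab:X}. They form an irreducible variety $\mathcal P$. We set
\[
X_{\mA}=\Pi_{\mA}\cap\{g_1=\dots=g_n=0\}=\operatorname{Spec}R_X,\qquad T_{\mA}=X_{\mA}\cap\{g_0=0\},
\]
and we let $X$ and $T$ be their projectivizations. The \emph{index} of a point is the order of its stabilizer in $\mC^*$. We will find one $g$ with the following two properties.
\begin{description}
\item[(A)] $T_{\mA}$ is smooth of dimension three outside the origin.
\item[(B)] The points of $T$ of index $>1$ correspond bijectively to the entries of the basket, with the same indices. For an entry $\frac1\alpha(1,\beta,-\beta)$ with $\alpha=5,7,8$, the point has type $\frac1\alpha(\beta,-\beta)$.
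\end{description}
The cone $T_{\mA}$ lies in $\{g_0=\dots=g_n=0\}\simeq\mA^7$ and has codimension at most four there. So (A) says that the Jacobian matrix of the $F_i$ on $\mA^7$ has rank at least four at each nonzero point of $T_{\mA}$. Weighted projective spaces are proper. Hence this rank condition, even when required only along a given closed cone, is open in the parameters.

\begin{prop}\label{prop:red}
If some $g$ satisfies {\rm(A)} and {\rm(B)}, then Theorem~\ref{thm:main} {\rm(1-1)} and {\rm(2)} hold.
\end{prop}

\begin{proof}
\emph{Quasi-smoothness.} By (A), $g$ is a regular sequence and $X_{\mA}$ is smooth along $T_{\mA}\setminus\{0\}$. By Corollary~\ref{cor:sing}, the singular locus of the slice $\Pi_{\mA}\cap\{g_0=1\}$ has dimension less than $n$. So a general fiber of $(g_1,\dots,g_n)$ on this slice is smooth. Add a general multiple of $g_0^{\wt(g_i)}$ to each $g_i$, $i\geq1$. This makes $X$ quasi-smooth and does not change $T$.

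Thus the open set $\mathcal P^\circ\subset\mathcal P$ where $X$ and $T$ are quasi-smooth of dimensions three and two is nonempty. In the smooth family of the $T_{\mA}\setminus\{0\}$, the fixed locus of each finite subgroup $\mu_\alpha\subset\mC^*$ is smooth over $\mathcal P^\circ$, and it is proper modulo $\mC^*$. So the number and types of the points of index $>1$ are constant, and (B) holds on all of $\mathcal P^\circ$. Let $g\in\mathcal P^\circ$.

\emph{The canonical class.} Let $k_1,\dots,k_4$ be the weights of $p_3,v,s_2,s_3$, and let $m_1,\dots,m_8$ be those of $\mP_X$. By Proposition~\ref{prop:Gor}, $R_X$ is Gorenstein with Hilbert series
\begin{equation}\label{eq:Hilb}
\Bigl(1+\sum_i\tau^{k_i}+\tau^{k_1+k_4}\Bigr)\prod_i(1-\tau^{k_i})\Big/\prod_j(1-\tau^{m_j}).
\end{equation}
The numerator has degree $6d+9$ in the first five classes and $6d+12$ in the last three. In each row of Table~\ref{tab:X} this equals $\sum m_j-1$. Hence the canonical module of $R_X$ is $R_X(-1)$, and that of $T_{\mA}$ is trivial as a graded module.

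\emph{Singularities.} It follows that at a point of $T$ of index $\alpha$, the two tangent weights add up to zero modulo $\alpha$. They are prime to $\alpha$, because the points of index $>1$ are isolated. So the point has type $\frac1\alpha(\beta,-\beta)$, where necessarily $\beta=\pm1$ for $\alpha=2,3,4,6$. Every point of $X$ of index $>1$ lies on $T$, and $g_0$ is a third local coordinate there. By (B), $X$ is terminal with the required basket.

\emph{Conclusion.} The action of $\mC^*$ on $X_{\mA}$ is free in codimension one. Hence $\sO_X(-K_X)=\sO_X(1)$, and $R_X$ is the anti-canonical ring. The $F_i$ have no linear terms, so $R_X$ has eight minimal generators, with the weights of $\mP_X$. Thus ${\rm ac}_X=4$, the genus is $-1$, and $|-K_X|=\{T\}$. By Proposition~\ref{prop:UFD} and Corollary~\ref{cor:Lef}, $R_X$ is a UFD. So every prime divisor of $X$ is cut out by one form, and $\operatorname{Cl}X=\mathbb ZK_X$. In particular $X$ is prime, of Fano index one.

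By the orbifold Riemann--Roch theorem, the anti-canonical Hilbert series of a $\mQ$-Fano threefold depends only on its genus and basket \cite[\S4]{ABR}. The series in \cite{GRDB} are computed by this formula, so the Hilbert numerator of $X$ is the listed one. Finally, $K_T\sim0$, and $H^1(\sO_T)=0$ because $T_{\mA}$ is Cohen--Macaulay. So $T$ is a $K3$ surface.
\end{proof}

\subsection{Proof of Claims (A) and (B)}\label{sub:AB}

We give $T_{\mA}$ as the inverse image of $\Pi_{\mA}^{14}$ under a graded closed embedding $\mA^7\to\mA^{18}$. The weights of $\mA^7$ are those of $\mP_X$ other than $1$. The image is cut out by eleven forms with independent linear parts. Together with the cone coordinate, when there is one, they form a tuple $g\in\mathcal P$.

We record a special case of \eqref{eq:G}. If $t_1=t_2=0$, $L_{246}=1$, and the other $L$'s except $L_{135},L_{123}$ vanish, then
\begin{equation}\label{eq:G0}
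G=v^3+L_{135}u^3+L_{123}(u^2p_4+up_1p_3-vp_1^2-uvp_2).
\end{equation}
Moreover, on $t_1=t_2=0$ the set $\Omega$ is given by $(u,v)\ne(0,0)$.

\subsubsection{No. 501, 512, 550, 872, 577, 878, 1766}\label{sub:seven}

Put $e=\wt(v)$ and $r=\wt(s_1)$. Then $r=e$ in the first four of these classes, and $r=e-1$ in the last three. In all seven,
\[
\mP_X=\mP(1,\ 3,\ e-2,\ e-1,\ e,\ r,\ r+1,\ r+2).
\]
Let $z,q,p,v,s_1,s_2,s_3$ be coordinates of $\mA^7$ with the last seven weights. Put $t_1=0$, $t_2=z$ and $L_{246}=1$. Define $u,p_1,\dots,p_4,L_{135},L_{123}$ by Table~\ref{tab:T}, recalling that $x=u-p_1w-p_2w^2$ and $y=v-p_3w-p_4w^2$. Set the other $L$'s equal to zero. Call the resulting cone $T_0\subset\mA^7$.

\begin{table}[ht]
\caption{The cone $T_0$}\label{tab:T}
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c||c|}\hline
No.&$e$&$x$&$y$&$L_{135}$&$L_{123}$&$G|_{z=0}$\\\hline\hline
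501&8&$q$&$v-pw-z^2w^2$&$q+z^2$&0&$v^3+q^4$\\
512&7&$q-zw^2$&$v-pw$&$p$&0&$v^3+pq^3$\\
550&6&$q-zw$&$v-pw$&$v$&0&$v^3+vq^3$\\
872&5&$q$&$v-pw-zw^2$&$q^2+z^2$&0&$v^3+q^5$\\\hline
577&6&$p-qw-zw^2$&$v-qw^2$&$z$&$q$&$v^3+p^2q^2-vq^3$\\
878&5&$p-qw$&$v-zw^2$&$q$&0&$v^3+qp^3$\\
1766&4&$p-qw$&$v-zw$&$p$&$q^2$&$v^3+p^4-vq^4$\\\hline
\end{tabular}
\end{table}

Exactly four of the $L$'s have weight divisible by three. They are $L_{135},L_{123},L_{126},L_{246}$ if $r=e$, and $L_{135},L_{125},L_{124},L_{246}$ if $r=e-1$. Adding $\lambda_Lz^{\wt(L)/3}$ to each of them gives a cone $T_\lambda$, for $\lambda\in\mC^4$. The $F_i$ are homogeneous in the $L$'s and $s$'s together. So, as long as $L_{246}\neq0$, we may rescale these variables to restore $L_{246}=1$. We show that $T_\lambda$ satisfies (A) and (B) for general $\lambda$.

\medskip\noindent\textbf{Claim (A).}
\emph{Step 1: $T_0$ along $z=0$.} Where $(u,v)\ne(0,0)$, Proposition~\ref{prop:chart}~(2) identifies $T_0$ with $\{G=0\}$. The last column of Table~\ref{tab:T}, obtained from \eqref{eq:G0}, has no critical point there, except on the $p$-axis for No.~577. On that axis $\partial G/\partial z=p^3\ne0$.

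Suppose that $u=v=0$. If $r=e$, then $q=0$ and $F_1=-p^2$. Otherwise $p=0$, and we have $F_5=L_{123}q^2$ for No.~577 and 1766, and $F_2=q^3$ for No.~878. So $q=p=0$ in every case, and by $F_9$ and $F_7$ the point lies on the $s_1$-axis. There the differentials of $F_1,F_2,F_7,F_8$ are nonzero multiples of $du,dv,ds_3,dz$, which are independent.

\smallskip
For $z\ne0$ we may set $z=1$. Then $w_1,w_2,w_3$ are the cube roots of unity, and $S_1,S_2,S_3$ can replace $s_1,s_2,s_3$ as coordinates.

\smallskip
\emph{Step 2: $T_0$ where $z=1$ and two of the $\bx_i$ vanish.} For No.~512, 550, 577, 878, 1766, Table~\ref{tab:T} shows that either the $x_i$ or the $y_i$ are distinct, so there is no such point. For No.~501 and 872 we use the coordinates $q,y_i,S_i$. Since $y\neq0$, we may assume $q=y_1=y_2=0\ne y_3$, and then $L_{135}=1$. In these two classes $\ba=\bb=0$, and \eqref{eq:F} and Definition~\ref{def:Pi} give
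\[
\bm F(w_i)=(S_iq-y_jy_k,\ S_iy_i+L_{135}q^2),\qquad F_9-w_iF_8-w_i^2F_7=S_jS_k+L_{135}qy_i .
\]
The four equations $S_1q-y_2y_3$, $S_2q-y_1y_3$, $S_3y_3+L_{135}q^2$, $S_1S_2+L_{135}qy_3$ have Jacobian determinant $y_3^4\neq0$ with respect to $y_2,y_1,S_3,q$.

The loci of Steps 1 and 2 together form a closed cone in $\mA^7$ which does not depend on $\lambda$. By openness, a general $T_\lambda$ is smooth along it outside the origin.

\smallskip
\emph{Step 3: the remaining points with $z=1$.} By Vandermonde's formula, $\det(x,y,\zeta)$ is a nonzero constant times the cyclic sum $\sum[\bx_j,\bx_k]\,\zeta(w_i)$. Hence the coefficients of $L_{123},L_{124},L_{125},L_{126}$ in $G$ are nonzero multiples of
\[
\sum w_iy_ix_jx_k,\qquad \sum w_ix_iy_jy_k,\qquad \sum w_i^2y_ix_jx_k,\qquad \sum w_i^2x_iy_jy_k .
\]
The coefficients of $L_{135}$ and $L_{246}$ are $x_1x_2x_3$ and $y_1y_2y_3$. Put $\tilde\bx_i=(x_i,w_iy_i)$ if $r=e$, and $\tilde\bx_i=(x_i,w_i^2y_i)$ if $r=e-1$. Then
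\[
G=G|_{\lambda=0}+\Lambda(\tilde\bx_1\tilde\bx_2\tilde\bx_3),
\]
where the product is taken in $\operatorname{Sym}^3\mC^2$, and $\lambda\mapsto\Lambda$ is a linear isomorphism onto the dual of that space.

Consider the Jacobian matrix of $\bm F(w_1),\bm F(w_2),\bm F(w_3)$ with respect to $S_1,S_2,S_3,\lambda$, at a point of $T_\lambda$. By \eqref{eq:F}, $S_i$ occurs only in $\bm F(w_i)$, with coefficient $\bx_i$.
\begin{itemize}
\item Suppose that all $\bx_i\neq0$. The columns $S_i$ have rank three. The combination $G=[\bx_1,\bm F(w_1)]$ of the equations does not involve the $S_i$. Its differential in $\lambda$ is nonzero, because a product of nonzero linear forms is nonzero.
\item Suppose that $\bx_1=0$ and $\bx_2,\bx_3\ne0$. The columns $S_2,S_3$ have rank two. Since $G$ is trilinear in the $\bx_i$, the terms of \eqref{eq:i1} linear in $\bx_1$ give $[\,\cdot\,,\bm F(w_1)]=G(\,\cdot\,,\bx_2,\bx_3)$ on $\bx_1=0$. This has rank two in $\lambda$, because multiplication by $\tilde\bx_2\tilde\bx_3$ is injective.
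\end{itemize}
In both cases the rank is at least four. The total space of the family $T_\lambda$ has codimension at most four, so it is smooth at these points. By generic smoothness, so is a general $T_\lambda$. This proves (A).

\medskip\noindent\textbf{Claim (B).}
On $z=0$, passing from $T_0$ to $T_\lambda$ changes only the constant $L_{246}$, so the description in Step~1 still applies. Let $\xi$ be the one of $q,p$ which has weight $r-1$; the other is $u$. At the $s_1$-point, $s_2$ and $\xi$ are local coordinates. So this point has type $\frac1r(1,-1)$.

The other points with $z=0$ are those of the curve $\{G|_{z=0}=0\}\subset\mP(e-2,e-1,e)$ with $(u,v)\neq(0,0)$. Such a point has index $>1$ only if it is a coordinate point, or if $p=0$ and $e$ is even. This gives the second column of Table~\ref{tab:B}. At the points of index five, the local coordinates are $z,v$ for No.~512 and $q,v$ for No.~577.

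On $z=1$ the only possible nontrivial stabilizer is $\mu_3$. Exactly one of $q,p,v$, say $\theta$, has weight divisible by three, and the other two vanish at a fixed point. By Table~\ref{tab:T}, one of $x,y$ is then $-w$ or $-w^2$, so the $\theta$-line lies in $\Omega$. The fixed points are therefore the zeros of $G$ on this line. They are simple zeros, since the fixed scheme in a smooth variety is smooth. For $\lambda=0$ the polynomial is shown in Table~\ref{tab:B}. The terms in $\lambda$ have degree at most three in $\theta$, so the degree is the same for general $\lambda$.

\begin{table}[ht]
\caption{Points of index $>1$}\label{tab:B}
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}\hline
No.&on $z=0$, $(u,v)\ne(0,0)$&$G$ on the $\theta$-line&index 3, $z\neq0$&$s_1$-point\\\hline\hline
501&one of index 2&$q^4+q^3-1$&4&$\frac18(1,7)$\\
512&$q$-point $\frac15(3,2)$&$-p^3-p$&3&$\frac17(1,6)$\\
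550&$q$-point of index 4; one of index 2&$v^3-v$&3&$\frac16(1,5)$\\
872&none&$q^5+q^3-1$&5&$\frac15(1,4)$\\\hline
577&$p$-point $\frac15(4,1)$; one of index 2&$v^3-1$&3&$\frac15(1,4)$\\
878&$p$-point of index 4&$-q^4-1$&4&$\frac14(1,3)$\\
1766&two of index 2&$p^4-1$&4&$\frac13(1,2)$\\\hline
\end{tabular}
\end{table}

Comparison with Table~\ref{tab:X} proves (B).

\subsubsection{No. 308}

Take $p_1,u,p_4,p_3,v,s_2,s_3$ as coordinates of $\mA^7$. Their weights are $5,6,6,7,8,9,10$. Let $L_{123}=\ell$ and $L_{135}=m$ be general linear forms in $u,p_4$. Set all other coordinates of $\mA^{18}$, including $s_1$, equal to zero. Among the equations are
\begin{align*}
F_1&=-p_1s_2-p_3^2-p_4v,& F_2&=-p_3s_2-p_4s_3+mp_1^2,\\
F_3&=us_2-p_1s_3-p_3v,& F_5&=us_3+\ell p_1^2-v^2,\\
F_6&=vs_3+\ell(p_1p_3+p_4u)+mu^2,& F_7&=-s_2^2+\ell p_4^2+m(up_4-p_1p_3),\\
F_9&=s_3^2-\ell p_3^2+muv.
\end{align*}
We check (A) and (B) together on four loci. On the last two, which make up $\{p_1=0\}$, openness allows us to check smoothness for $(\ell,m)=(p_4,u)$.

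\emph{$p_1\ne0$ and $(u,p_4)\neq(0,0)$.} The Jacobian determinant of $F_1,F_3,F_2,F_5$ with respect to $s_2,s_3,m,\ell$ is $p_1^6$. The values of $\ell,m$ can be varied freely through their coefficients. So the total space of the family is smooth here, and hence so is a general member. All these points have index one.

\emph{$p_1\ne0$ and $u=p_4=0$.} This is the $p_1$-axis. The same four equations have the independent differentials $ds_2,ds_3,dm,d\ell$, up to nonzero factors. The local coordinates are $p_3,v$, so the type is $\frac15(2,3)$.

\emph{$p_1=0$ and $u\ne0$.} By Proposition~\ref{prop:chart}~(2) and \eqref{eq:G0}, this locus is given by $s_2=p_3v/u$, $s_3=v^2/u$ and
\[
p_3^2+p_4v=0,\qquad v^3+u^2(mu+\ell p_4)=0 .
\]
For $(\ell,m)=(p_4,u)$, the gradients in $(u,p_4,p_3,v)$ are $(0,v,2p_3,p_4)$ and $(4u^3+2up_4^2,\,2u^2p_4,\,0,\,3v^2)\neq0$. They are independent if $p_3\ne0$. If $p_3=0$, then exactly one of $p_4,v$ vanishes, and they are again independent. Points of index $>1$ have $p_3=0$. There are two of index six, with $v=0$, and one of index two, with $p_4=0$.

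\emph{$p_1=u=0$.} Then $v=p_3=s_3=0$ and $s_2^2=\ell p_4^2\neq0$. This is one point, of index three. The Jacobian determinant of $F_1,F_2,F_6,F_7$ with respect to $v,s_3,u,s_2$ is $-2s_2\ell p_4^3\neq0$.

\smallskip
Thus (A) and (B) hold in all eight classes. This proves Theorem~\ref{thm:main} (1-1) and (2).

\subsection{Projection of $X$ to a hypersurface}

We keep the notation $e,r,\xi$ of Subsection~\ref{sub:seven}. By Table~\ref{tab:X}, $r$ is the highest index, and every point of index $r$ has type $\frac1r(1,1,r-1)$.

\subsubsection{No. 501, 512}

The $g_i$ have weight at most $6<e=r$, so they do not involve $v,s_1,s_2,s_3$. By \eqref{eq:Z}, both $\Pi_{\mP}^{14}$ and $X$ meet $\mP(s_1,s_2,s_3)$ exactly in the $s_1$-point. It has index $r$, and there is only one such point.

For general $g$, the equations $g_1=\dots=g_n=0$ leave the free coordinates $g_0,t_2,u,p_3,v,s_1,s_2,s_3$. Both before and after this substitution, $G$ is monic in $v$, while $x_1x_2x_3$ is independent of $v$ and contains the term $u^3$. So in both situations $\Omega$ is dense in $\{G=0\}$. By Proposition~\ref{prop:chart}~(2), the projections of the irreducible varieties $\Pi_{\mP}^{14}$ and $X$ are birational onto these hypersurfaces. This proves (1-2).

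\subsubsection{No. 550, 872, 577, 878, 1766}

Let $\mathcal I$ be the variety of pairs $(g,P)$, where $g\in\mathcal P^\circ$ and $P\in X$ has index $r$. It is finite over $\mathcal P^\circ$.

\begin{lem}\label{lem:I}
$\mathcal I$ is irreducible.
\end{lem}

\begin{proof}
For No.~550 and 872 the point $P$ is unique. In the other three classes, $P$ is fixed by $\mu_r$, so only coordinates of weight $r$ can be nonzero at $P$. We have $(u,p_3,s_1)\neq0$, since $\Pi_{\mA}^{14}$ is singular where $\bx=0$ and $S=0$. By $F_1$ we can write $(u,p_3,s_1)=(\alpha^2,\alpha\beta,\beta^2)$.

For No.~577 there is no further coordinate of weight $r$ and no further equation. For No.~878 there is one further coordinate, $L_{123}$, and it is free. For No.~1766 there are four, and the remaining equations $F_6,F_8$ amount to the one linear condition
\[
L_{135}\alpha^3-L_{125}\alpha^2\beta+L_{124}\alpha\beta^2-t_2\beta^3=0.
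\]
So the possible points $P$ form an irreducible variety. The tuples vanishing at $P$ form a linear space whose dimension does not depend on $P$. Hence $\mathcal I$ is open in a vector bundle over an irreducible variety.
\end{proof}

A proper closed subset of $\mathcal I$ therefore does not dominate $\mathcal P^\circ$. As $3e=18,15,18,15,12$ in the five classes, the next proposition proves (1-3) and completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
For general $(g,P)\in\mathcal I$, there are minimal generators $g_0,z,q,p,v,s_1,s_2,s_3$ of $R_X$ with the following properties. The only common zero of the first five on $X$ is $P$, and they map $X$ birationally to a hypersurface of weight $3e$ in $\mP(1,3,e-2,e-1,e)$.
\end{prop}

\begin{proof}
Let $\pi\colon\widetilde X\to X$ be the blow-up of $P$ with weights $\frac1r(1,1,r-1)$. Its exceptional divisor is $E\simeq\mP(1,1,r-1)$. Put $B=\pi^*(-K_X)-\frac1rE$. Give the local coordinates at $P$ the orders $1,1,r-1$. Call a form of weight $k$ \emph{admissible} if its order at $P$ is at least $k$. It then defines a section of $kB$. The order is always congruent to $k$ modulo $r$. So a form is admissible if $k<r$, or if $k=r$ and it vanishes at $P$, or if $k=r+1$ and its differential vanishes at $P$.

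Take the surface of Subsection~\ref{sub:seven}, extend it to a quasi-smooth threefold as in Proposition~\ref{prop:red}, and let $P$ be the $s_1$-point. We call this the special pair. Its $z,q,p,v$ are restrictions of coordinates of $\mA^{18}$. On a Zariski neighborhood of the special pair in $\mathcal I$, the elements $g_0,z,q,p,v,s_1,s_2,s_3$ generate $R_X$, we have $s_1(P)\neq0$, and $g_0,s_2,\xi$ are local coordinates at $P$ on the chart $s_1=1$.

We make $z,q,p,v$ admissible as follows. From those of weight $r$ we subtract multiples of $s_1$. If $e=r+1$, we subtract from $v$ a linear combination of $s_2$ and $g_0s_1$. The coefficients depend regularly on $(g,P)$. On the special surface nothing changes, since $dv=0$ at $P$ there by Step~1.

The following two conditions are open on $\mathcal I$, so we check them only for the special pair.

(i) \emph{The sections $g_0,z,q,p,v$ have no common zero on $\widetilde X$.} By Step~1, their only common zero on $X$ is $P$. On $T$, every coordinate of $\mA^{18}$ other than the $s_i$ is a polynomial in $z,q,p,v$, so its order is at least its weight. With $s_1=1$, the equations $F_7$ and $F_8$ then show that $s_3-s_2^2$ and $z-s_2s_3$ have orders at least $r+2$ and $r+3$. Thus $z$ restricts to $s_2^3$ on $E\cap\{g_0=0\}$. So $g_0,\xi,z$ have no common zero on $E$.

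(ii) \emph{They satisfy no relation of weight at most $2e-2$.} After dividing by a power of $g_0$, such a relation would restrict to a nonzero relation among $z,q,p,v$ on $T$. The only $F_i$ of weight at most $2e-2$ is $F_1$. It has weight exactly $2e-2$ and contains the term $us_1$, so it is not such a relation.

Now let $(g,P)$ be general. By (i), the five sections define a morphism $\varphi\colon\widetilde X\to\mP(1,3,e-2,e-1,e)$ with $\varphi^*\sO(1)\sim_{\mQ}B$. From \eqref{eq:Hilb} we get $(-K_X)^3=2/((e-2)r)$. Since $E^3=r^2/(r-1)$, for both $r=e$ and $r=e-1$ we find
\[
B^3=\frac{2}{(e-2)r}-\frac1{r(r-1)}=\frac1{(e-2)(e-1)}=\frac{3e}{3(e-2)(e-1)e}.
\]
So the image of $\varphi$ is a hypersurface, and its weight $\delta$ satisfies $\delta\deg\varphi=3e$. By (ii) and $e\geq4$, we have $\delta>2e-2\ge3e/2$. Hence $\deg\varphi=1$ and $\delta=3e$.
\end{proof}

\end{document}
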